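\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title{Kawamata's theorem via Koll\'ar's vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Bs}{\operatorname{Bs}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We deduce Kawamata's semi-ampleness theorem, in its general relative
form, directly from Koll\'ar's vanishing theorem for smooth varieties.
The proof uses no canonical bundle formula, no Hodge theory of reducible
varieties, and not even the base point free theorem.
It applies to varieties in class $\mathcal C$ as well.
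\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the following
result, known as {\em Kawamata's theorem}.

\begin{thm}[{cf.~\cite[Theorem 6-1-11]{kmm}}]\label{main}
Let $\pi:X\to S$ be a proper surjective morphism of normal varieties,
let $\eta$ be the generic point of $S$, and let $(X,B)$ be a klt pair.
A $\Q$-Cartier divisor $H$ on $X$ is $\pi$-semi-ample provided that
\begin{itemize}
\item[(a)] $H$ is $\pi$-nef,
\item[(b)] $H-(K_X+B)$ is $\pi$-nef and $\pi$-abundant, and
\item[(c)] for some rational number $a>1$, we have
$\kappa(X_\eta,(aH-(K_X+B))_\eta)\geq 0$ and
$\nu(X_\eta,(aH-(K_X+B))_\eta)=\nu(X_\eta,(H-(K_X+B))_\eta)$.
\end{itemize}
\end{thm}

We know of two earlier proofs. Both start from a fibration $f:Y\to Z$
of a birational model of $X$, along which $H$ descends to $Z$.
Kawamata's proof \cite{ka1}, made relative by Nakayama \cite{n1}, is an
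induction over generalized normal crossing varieties, and needs an
injectivity theorem for them. The original proof of that theorem had a
gap (see \cite[5.1]{f1}), which was later addressed in \cite{ka2} and
\cite{a3}. Fujino \cite{f1} found a simpler proof. He puts a sub klt
structure on $Z$ by Ambro's canonical bundle formula \cite{a2}, which
rests on variations of Hodge structure. He then applies a version of the
Kawamata--Shokurov base point free theorem with a saturation condition.
The special case stated in Corollary \ref{cor} also follows from the
results of \cite{bchm}; see \cite[Remark 2.7]{f1} and \cite{fk}.
For projective pairs, it is contained in the much deeper log abundance
theorem announced in \cite{oa}.

Our proof is simpler in what it needs. Apart from the fibration $f$ and
general facts such as resolution of singularities, its only input is
Koll\'ar's vanishing theorem for the direct image of an adjoint line
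bundle on a smooth variety. We put no log structure on $Z$. We do not
assume the base point free theorem or Shokurov's non-vanishing theorem.
Section \ref{sec2} replaces these two theorems and the canonical bundle
formula together.

The outline is that of the X-method. We find a minimal center $W$ in the
stable base locus on $Z$, show that our divisor is numerically trivial on
$W$, produce a section on $W$ by an Euler characteristic argument, and
lift it. The third step needs a vanishing theorem whose positivity
hypothesis holds only along $W$. The usual way to get it is to restrict
to a divisor of $Y$ over $W$, but here that divisor may be reducible.
We avoid the restriction. We blow up the intersection of $W$ with a very
ample divisor, which turns positivity along $W$ into global positivity.
This is Lemma \ref{key}, the new point of the paper. The sources of the
other ideas are recorded in Section \ref{sec5}.

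The paper is organized as follows. Section \ref{sec2} proves Theorem
\ref{main}. Section \ref{sec3} is an appendix on the two classical results
from which we start. Section \ref{sec4} treats varieties in class
$\mathcal C$, and Section \ref{sec5} contains comments on related work.

The base field is algebraically closed of characteristic zero, and it is
$\mathbb C$ in Section \ref{sec4}. Varieties are irreducible, and all
coefficients of divisors are rational. We call a collection of divisors
{\em snc} if the union of their supports has simple normal crossings.
The log discrepancy of a divisorial valuation $v$ with respect to
$(Y,\Theta)$ is written $a(v,\Theta)$.

\section{Proof of Kawamata's theorem}\label{sec2}

Theorem \ref{main} is local on $S$, so {\em we assume that $S$ is affine}.
The words nef, big, ample, and semi-ample are meant over $S$.
We use Koll\'ar's vanishing theorem in the following form
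(see \ref{31}).

\begin{thm}[Koll\'ar]\label{kollar}
Let $f:Y\to Z$ be a surjective $S$-morphism of smooth varieties which are
projective over $S$. Let $\Theta$ be an snc $\Q$-divisor on $Y$, let $L$
be a Cartier divisor on $Z$, and let $A$ be an ample $\Q$-divisor on $Z$.
If $f^*(L-A)-(K_Y+\Theta)$ is semi-ample, then
$$
H^i\bigl(Z,f_*\OO_Y(-\lfloor\Theta\rfloor)\otimes\OO_Z(L)\bigr)=0
\quad\text{for all } i>0.
$$
\end{thm}

Recall that the numerical dimension $\nu$ of a nef divisor $N$ on a
complete variety is the largest $e$ with $N^e\not\equiv 0$. A $\pi$-nef
divisor $N$ is {\em $\pi$-abundant} if
$\kappa(X_\eta,N_\eta)=\nu(X_\eta,N_\eta)$. As in the earlier proofs,
conditions (a)--(c) enter only through the next statement. Its short
proof is recalled in \ref{32}.

\begin{prop}[{\cite[Proposition 6-1-3, Remark 6-1-4]{kmm}}]\label{fib}
In the situation of Theorem \ref{main}, there are smooth varieties $Y$
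and $Z$, projective over $S$, and $S$-morphisms
$$
\begin{CD}
X@<{\mu}<<Y@>{f}>>Z
\end{CD}
$$
such that $\mu$ is birational, $f_*\OO_Y=\OO_Z$, and
$$
\mu^*H\sim_\Q f^*D_0,\qquad \mu^*(H-(K_X+B))\sim_\Q f^*M
$$
for a nef $\Q$-divisor $D_0$ and a nef and big $\Q$-divisor $M$ on $Z$.
\end{prop}

Let $\varphi:Z\to S$ be the structure morphism. Fix a positive integer
$r$ such that $rH$ and $D:=rD_0$ are Cartier and $\mu^*(rH)\sim f^*D$.
We have to show that $D$ is semi-ample.

The variety $Z$ stays fixed, but we freely replace $Y$ by higher smooth
models, projective over $Y$. A divisor written $\Theta$ or $\Delta$ is
then replaced by its crepant pull-back.

\begin{defn}[Admissible divisor]
A $\Q$-divisor $\Theta$ on such a model $Y$ is {\em admissible of type
$(m,A)$}, where $m\geq 0$ is an integer and $A$ is an ample $\Q$-divisor
on $Z$, if
$$
\mu_*\Theta\geq 0\quad\text{and}\quad
f^*(mD-A)-(K_Y+\Theta)\ \text{is semi-ample}.
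$$
When $\Theta$ is snc, we put
$\FF_\Theta=f_*\OO_Y(-\lfloor\Theta\rfloor)$.
\end{defn}

\begin{say}[Basic properties]\label{basic}
Admissibility is preserved by crepant pull-back. We also have the
following.

(1) {\em There is an admissible $\Theta_0$ with $(Y,\Theta_0)$ sub klt.}
Write $K_Y+B_Y=\mu^*(K_X+B)$. By Kodaira's lemma, there is an effective
$C$ such that $A=M+(r-1)D_0-\varepsilon C$ is ample for all small
$\varepsilon>0$. Then $\Theta_0=B_Y+\varepsilon f^*C$ is of type $(1,A)$,
and it is sub klt for small $\varepsilon$. We fix $\Theta_0$, and we may
assume that it is snc.

(2) {\em Convex combinations of admissible divisors are admissible.}
Since $D$ is nef, type $(m,A)$ implies type $(m',A')$ whenever $m'\geq m$
and $A-A'$ is ample. So two admissible divisors have a common type, and
their convex combinations have this type too.

(3) {\em Let $\Theta$ be of type $(m,A)$, and let
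$\mathfrak b\subset\OO_Z$ be a nonzero ideal with
$\mathfrak b\OO_Y=\OO_Y(-P)$. Suppose that $\mathfrak b(L)$ is globally
generated and that $A'=A+lD-tL$ is ample, where $L$ is Cartier, $t>0$,
and $l\geq0$ is an integer. Then $\Theta+tP$ is of type $(m+l,A')$.}
This holds because $f^*L-P$ is free.

(4) {\em If $\Theta$ is snc of type $(m,A)$, $L$ is Cartier, and $L-mD$
is nef, then $H^i(Z,\FF_\Theta(L))=0$ for $i>0$.}
Apply Theorem \ref{kollar} with the ample divisor $A+L-mD$.

(5) {\em If $\Theta$ is snc and admissible, then
$H^0(Z,\FF_\Theta(jD))\subset H^0(Z,\OO_Z(jD))$ for all $j$, as subspaces
of the function field of $Y$.}
Indeed, the positive part of $-\lfloor\Theta\rfloor$ is $\mu$-exceptional
and $f^*D\sim\mu^*(rH)$. So every section of
$jf^*D-\lfloor\Theta\rfloor$ is a section of $jf^*D$.
\end{say}

\begin{defn}[Center]
A closed subvariety $W\subset Z$ is a {\em center} if either $W=Z$, or
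$W=f(E)$ for a prime divisor $E$ which has coefficient $1$ in some
admissible snc divisor $\Theta$ with all coefficients at most $1$.
When $W=Z$, we put $\Theta=\Theta_0$ and $E=Y$.
\end{defn}

\begin{lem}\label{find}
Let $\mathfrak b\subset\OO_Z$ be a nonzero ideal with
$\mathfrak b\OO_Y=\OO_Y(-P)$, and let $t>0$. Suppose that $\Theta$ and
$\Theta+tP$ are admissible, that $(Y,\Theta)$ is sub lc, and that
$(Y,\Theta+tP)$ is not sub lc. Then the zero set of $\mathfrak b$
contains a center.
\end{lem}

\begin{proof}
We may assume that $\Theta_0$, $\Theta$, and $P$ are snc. For small
$\delta>0$, all coefficients of $\Delta=(1-\delta)\Theta+\delta\Theta_0$
are less than $1$, while $\Delta+(1-\delta)tP$ has a coefficient greater
than $1$. So the largest coefficient of $\Delta+cP$ equals $1$ for some
$0<c<(1-\delta)t$, and it is attained on a component of $P$.
All three divisors are admissible by \ref{basic}~(2).
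\end{proof}

The next lemma is Shokurov's concentration method.

\begin{lem}\label{minimal}
Let $W$ be a center which contains no other center. Then $\varphi(W)$ is
a point and $D|_W\equiv0$.
\end{lem}

\begin{proof}
Suppose not. Then $d=\dim W>0$. Let $\Theta$, of type $(m,A)$, and $E$ be
as in the definition of a center, and put $n=\dim Y$. Choose a closed
point $y\in E$ which lies on no component of $\Theta$ other than $E$,
and such that $W$ is smooth at $z=f(y)$.

We claim that there are integers $l\geq0$ and $q>0$ with the following
properties. The divisor $L=q(\frac12A+lD)$ is Cartier, $\mathcal I_W(L)$
is globally generated, and some $u\in H^0(Z,\OO_Z(L))$ satisfies
$$
u|_W\neq0\quad\text{and}\quad\operatorname{mult}_z(u|_W)>qn.
$$
If $\varphi(W)$ is not a point, take $l=0$, take $q$ large and divisible,
and take any section of $L$ which is nonzero on $W$. Multiply it by a
high power of a function on $S$ which vanishes at $\varphi(z)$ but not on
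all of $\varphi(W)$. If $\varphi(W)$ is a point, then $D|_W$ is nef and
not numerically trivial, so $D\cdot A^{d-1}\cdot W>0$. Choose $l$ with
$(\frac12A+lD)^d\cdot W>n^d$. For $q$ large and divisible, we have
$h^0(W,\OO_W(L))>\binom{qn+d}{d}$ and $H^1(Z,\mathcal I_W(L))=0$.
The claim follows.

Let $\mathfrak b$ be the ideal generated by $\mathcal I_W$ and $u$. Its
zero set is a proper subset of $W$, and $\mathfrak b(L)$ is globally
generated. Take local coordinates at $y$, one of which defines $E$ if
$E\neq Y$. Let $v$ be the monomial valuation which gives weight $qn+1$ to
the equation of $E$, if there is one, and weight $1$ to the other
coordinates. Then $a(v,\Theta)\leq n$. On the other hand,
$v(\mathfrak b)\geq qn+1$, because
$\mathfrak b\subset\mathcal I_W+\mathfrak m_z^{qn+1}$.

Pass to a model on which $\mathfrak b\OO_Y=\OO_Y(-P)$. Then
$a(v,\Theta+\frac1qP)<0$, and $\Theta+\frac1qP$ is admissible by
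\ref{basic}~(3). Lemma \ref{find} gives a center strictly contained in
$W$, a contradiction.
\end{proof}

We come to the key lemma. Property \ref{basic}~(4) gives vanishing after
twisting by a large multiple of $D$. The point is that no twist is needed
in the following statement.

\begin{lem}\label{key}
Let $W\subsetneq Z$ be a closed subvariety such that $\varphi(W)$ is a
point and $D|_W\equiv0$. Assume that $\mathcal I_W\OO_Y=\OO_Y(-P)$, and
fix a type $(m,A)$. Then there is a rational number $0<t<1$ with the
following property. For every $\Delta$ of type $(m,A)$ such that $\Delta$
and $P$ are snc, the divisor $\Delta+tP$ is admissible and
$$
H^i(Z,\FF_\Delta/\FF_{\Delta+tP})=0\quad\text{for all }i>0.
$$
\end{lem}

\begin{proof}
Choose a very ample divisor $\Gamma$ on $Z$ such that $\Gamma-mD$ is
ample and both $\mathcal I_W(\Gamma)$ and $\mathcal I_W(\Gamma-mD)$ are
globally generated. Choose $0<t<1$ such that $A'=\frac12(A-t\Gamma)$ is
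ample. Given $\Delta$, put
$$
\JJ=\OO_Y(-\lfloor\Delta\rfloor),\qquad
\JJ'=\OO_Y(-\lfloor\Delta+tP\rfloor).
$$
We take $\Gamma$ general in its linear system. Then $G=f^*\Gamma$ is
smooth and has no component in common with $\Delta$ or $P$, the three
divisors are snc, and $\Gamma$ contains no associated point of
$R^1f_*\JJ'$. By \ref{basic}~(3), $\Delta+tP$ is of type $(m,2A')$.
So \ref{basic}~(4) gives
\begin{equation}\label{v1}
H^i(Z,f_*(\JJ'(G)))=0\quad\text{for }i>0.
\end{equation}
We will prove the same vanishing for the sheaf $\JJ+\JJ'(G)$, and then
compare the two.

\smallskip
{\em Step 1.} Let $\sigma:Z'\to Z$ be the blow-up of the ideal
$$
\mathfrak c=\mathcal I_W+\OO_Z(-\Gamma).
$$
Write $\mathfrak c\OO_{Z'}=\OO_{Z'}(-R)$ and $N=\sigma^*\Gamma-R$.
The divisor $N$ is $\sigma$-ample, and it is nef because
$\mathfrak c(\Gamma)$ is globally generated. Hence $tN+\sigma^*A'$ is
ample.

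Moreover, {\em $N-m\sigma^*D$ is nef}. Let $C\subset Z'$ be a complete
curve. If $\sigma(C)\subset W$, then $\sigma^*D\cdot C=0$ and
$N\cdot C\geq0$. Otherwise, some section of
$\mathcal I_W(\Gamma-mD)\subset\mathfrak c(\Gamma-mD)$ gives a section of
$N-m\sigma^*D$ which does not vanish identically on $C$.

Let $\rho:Y'\to Y$ be a higher model such that $f'=f\circ\rho$ factors
through a morphism $g:Y'\to Z'$, and such that $g^*R$ and the crepant
pull-back $\Delta'$ of $\Delta$ are snc. Put
$\Theta'=\Delta'+(1+t)g^*R$. Then
\begin{align*}
f'^*(\Gamma-A')-(K_{Y'}+\Theta')
={}&\bigl(f'^*(mD-A)-(K_{Y'}+\Delta')\bigr)\\
&+g^*\bigl((N-m\sigma^*D)+(tN+\sigma^*A')\bigr).
\end{align*}
The first summand is semi-ample, and the second is the pull-back of an
ample divisor. Put $\mathcal K=\rho_*\OO_{Y'}(-\lfloor\Theta'\rfloor)$.
Theorem \ref{kollar}, applied to $f'$, gives
\begin{equation}\label{v2}
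H^i(Z,f_*(\mathcal K(G)))=0\quad\text{for }i>0.
\end{equation}

\smallskip
{\em Step 2.} We show that $\mathcal K=\JJ(-G)+\JJ'$.
For an snc divisor $\Theta$, a rational function $h$ is a section of
$\OO(-\lfloor\Theta\rfloor)$ on an open set if and only if
$v(h)+a(v,\Theta)>0$ for all divisorial valuations $v$ centered in that
set. So the local sections of $\mathcal K$ are characterized by the
inequalities
\begin{equation}\label{val}
v(h)+a(v,\Delta)>(1+t)\min\{v(P),v(G)\}.
\end{equation}
For small $\varepsilon>0$, we have
\begin{align*}
\JJ(-G)&=\OO_Y(-\lfloor\Delta+(1+t)G\rfloor),\\
\JJ'&=\OO_Y(-\lfloor\Delta+(t+\varepsilon)P+(1-\varepsilon)G\rfloor).
\end{align*}
Hence the sections of both sheaves satisfy \eqref{val}.

Conversely, let $h$ be a local section of $\mathcal K$. By \eqref{val},
it is a section of $\JJ$. Let $E$ be a component of $P$, with coefficient
$p$ in $P$ and $b$ in $\Delta$, and let $T$ be a component of $E\cap G$.
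Let $v$ be the monomial valuation at the generic point of $T$ with
$v(E)=1$ and $v(G)=p$. Then $a(v,\Delta)=1-b+p$ and $v(P)=v(G)=p$, so
\eqref{val} reads $v(h)>b+tp-1$. Therefore
$$
\operatorname{ord}_T(h|_G)\geq v(h)\geq\lfloor b+tp\rfloor.
$$
This holds for all $E$ and $T$, so $h|_G$ is a section of $\JJ'|_G$.
In other words, $h$ is a section of $\JJ(-G)+\JJ'$.

\smallskip
{\em Step 3.} We have $\mathcal K(G)=\JJ+\JJ'(G)$ by Step 2. We also have
$\JJ\cap\JJ'(G)=\JJ'$, since $G$ and $P$ have no common component. Thus
there is a commutative diagram with exact rows
$$
\begin{CD}
0@>>>\JJ'@>>>\JJ@>>>\JJ/\JJ'@>>>0\\
@. @VVV @VVV @| @.\\
0@>>>\JJ'(G)@>>>\mathcal K(G)@>>>\JJ/\JJ'@>>>0.
\end{CD}
$$
Apply $f_*$. By the choice of $\Gamma$, the map
$R^1f_*\JJ'\to R^1f_*\JJ'\otimes\OO_Z(\Gamma)$ is injective. So the two
connecting homomorphisms on $f_*(\JJ/\JJ')$ have the same kernel. By the
first row, this kernel is $\FF_\Delta/\FF_{\Delta+tP}$. The second row
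therefore gives an exact sequence
$$
0\to f_*(\JJ'(G))\to f_*(\mathcal K(G))\to
\FF_\Delta/\FF_{\Delta+tP}\to0,
$$
and the lemma follows from \eqref{v1} and \eqref{v2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $l>0$ such that $\Bs|lD|$ is the stable base locus
$\Sigma=\bigcap_{j>0}\Bs|jD|$. We allow $\Sigma=Z$. Suppose that
$\Sigma\neq\emptyset$.

First, $\Sigma$ contains a center. This is clear if $\Sigma=Z$.
Otherwise, let $\mathfrak b$ be the base ideal of $|lD|$, and write
$\mathfrak b\OO_Y=\OO_Y(-P_0)$ on a suitable model. By \ref{basic}~(3),
$\Theta_0+cP_0$ is admissible for every positive integer $c$. Since
$P_0\neq0$, it is not sub lc for large $c$, and Lemma \ref{find} applies.

Let $W\subset\Sigma$ be a center of the smallest dimension. By Lemma
\ref{minimal}, $W$ is projective and $D|_W\equiv0$. We claim that there
are an admissible snc divisor $\Delta$ and a coherent subsheaf $\FF'$ of
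$\FF=\FF_\Delta$ such that
\begin{itemize}
\item[(i)] the function $1$ is a section of $\FF$ but not of $\FF'$, and
$\mathcal I_W\FF\subset\FF'$,
\item[(ii)] $\FF(jD)$ and $\FF'(jD)$ have no higher cohomology for
$j\gg0$, and
\item[(iii)] $\QQ=\FF/\FF'$ has no higher cohomology.
\end{itemize}
If $W=Z$, take $\Delta=\Theta_0$ and $\FF'=0$. Since $D\equiv0$, both (ii)
and (iii) follow from \ref{basic}~(4).

If $W\neq Z$, let $\Theta$ and $E$ be as in the definition of a center.
We may assume that $\mathcal I_W\OO_Y=\OO_Y(-P)$ and that $\Theta_0$,
$\Theta$, and $P$ are snc. Take a common type $(m,A)$ for $\Theta_0$ and
$\Theta$, and let $t$ be given by Lemma \ref{key}. Put
$\Delta=(1-\delta)\Theta+\delta\Theta_0$. It is of type $(m,A)$, and its
coefficients are less than $1$, for every $0<\delta<1$. Since $E$ is a
component of $P$, we can take $\delta$ so small that $E$ has coefficient
at least $1$ in $\Delta+tP$. Put $\FF'=\FF_{\Delta+tP}$. Then (i) holds by
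these choices and because $t<1$. Property (ii) follows from
\ref{basic}~(4), and (iii) is Lemma \ref{key}. This proves the claim.

By (i), $\QQ$ is a coherent sheaf on $W$ with a nonzero section.
Twisting by a numerically trivial line bundle does not change the Euler
characteristic of a coherent sheaf on a projective variety
(\cite[Chapter II, \S2]{kl}). So (ii) and (iii) give
$$
h^0(\QQ(jD))=\chi(\QQ(jD))=\chi(\QQ)=h^0(\QQ)>0\quad\text{for }j\gg0.
$$
By (ii), a nonzero section of $\QQ(jD)$ lifts to a section $u$ of
$\FF(jD)$, and $u$ is not a section of $\FF'(jD)$. By \ref{basic}~(5),
$u$ is a section of $\OO_Z(jD)$. It vanishes on $W$, because
$W\subset\Sigma$. But $\mathcal I_W=\mathcal I_W\cdot1\subset\FF'$ by (i),
so $u$ is a section of $\FF'(jD)$. This is a contradiction.

Hence $\Sigma=\emptyset$ and $D$ is semi-ample. Since
$\mu^*(rH)\sim f^*D$ and $X$ is normal, $H$ is $\pi$-semi-ample.
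\end{proof}

Taking $H=2(K_X+B)$, we obtain the best known special case.

\begin{cor}\label{cor}
Let $\pi:X\to S$ and $(X,B)$ be as in Theorem \ref{main}. If $K_X+B$ is
$\pi$-nef and $\pi$-abundant, then it is $\pi$-semi-ample.
\end{cor}

\section{Appendix:~Review of the two classical inputs}\label{sec3}

Nothing in this section is new. We include it to show exactly what
Section \ref{sec2} depends on.

\begin{say}[Koll\'ar's vanishing theorem]\label{31}
The result we quote is the following; see \cite[Theorem 10.19]{ko2}, and
\cite[Theorem 2.1]{ko1} for the original version.

\smallskip
{\em Let $f:Y\to Z$ be a surjective morphism from a smooth projective
variety to a normal projective variety. Let $N$ be a Cartier divisor with
$N\sim_\Q K_Y+\Delta+f^*A$, where $\Delta$ is snc with coefficients in
$[0,1)$ and $A$ is an ample $\Q$-Cartier divisor. Then
$H^i(Z,f_*\OO_Y(N))=0$ for $i>0$.}
\smallskip

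Theorem \ref{kollar} follows by the usual compactification argument.
Put $N=f^*L-\lfloor\Theta\rfloor$. By Bertini's theorem,
$N\sim_\Q K_Y+\Delta+f^*A$ with $\Delta$ as above. Let $\overline S$ be
the projective closure of the affine variety $S$. Embed $Z$ in
$\mathbb P^e\times S$ by a multiple $qA$. Let $\overline Z$ be the
normalization of its closure in $\mathbb P^e\times\overline S$, and let
$q\overline A$ be the pull-back of $\OO(1,1)$. Then $\overline A$ is ample
and $\overline A|_Z\sim_\Q A$.

Choose a smooth projective compactification $\overline Y$ of $Y$ such that
$f$ extends to $\overline f:\overline Y\to\overline Z$, and such that
$\overline Y\setminus Y$ and the closure $\overline\Delta$ of $\Delta$ are
snc divisors. An extension $\overline N$ of $N$ satisfies
$$
\overline N\sim_\Q K_{\overline Y}+\overline\Delta+V
+\overline f^*\overline A
$$
with $V$ supported on $\overline Y\setminus Y$. Replacing $\overline N$ by
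$\overline N-\lfloor V\rfloor$, we may assume that $\lfloor V\rfloor=0$.
By the quoted result, $\overline f_*\OO_{\overline Y}(\overline N)$ has no
higher cohomology after twisting by the pull-back of any ample line bundle
on $\overline S$. By the Leray spectral sequence and Serre's theorems, its
higher direct images on $\overline S$ vanish. Restricting to $S$ gives
Theorem \ref{kollar}.
\end{say}

\begin{say}[The fibration]\label{32}
We recall the proof of Proposition \ref{fib}
(cf.~\cite[Proposition 2.1]{ka1} and \cite[Lemma 6]{n1}). Put
$N_1=H-(K_X+B)$ and $N_2=N_1+(a-1)H$. Both are nef, and they have the same
numerical dimension $\nu$ on $X_\eta$. Since $S$ is affine, both are
$\Q$-linearly equivalent to effective divisors.

Let $f:Y\to Z$ be a model of the Iitaka fibration of $N_1$ over $S$,
projective over $S$ and with a birational morphism $\mu:Y\to X$. Then
$\dim Z_\eta=\nu$ by (b), and $\mu^*N_1-f^*A$ is $\Q$-linearly equivalent
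to an effective divisor for some nef and big $A$ on $Z$. By flattening, we
may assume that $Z$ is smooth, $Y$ is normal, and $f$ is equidimensional.
Write $\mu^*N_j\sim_\Q E_j\geq0$ for $j=1,2$. We claim that $E_j=f^*M_j$
for some $\Q$-divisor $M_j$.

Put $e=\dim Y_\eta$. If $e=\nu$, then $f$ is an isomorphism. Assume that
$e>\nu$, and let $T$ be ample on $Y$. The divisors $\mu^*N_j$ and $f^*A$
are nef, and their difference is pseudo-effective. So, on $Y_\eta$,
$$
0=(\mu^*N_j)^{\nu+1}\cdot T^{e-\nu-1}
\geq E_j\cdot(f^*A)^\nu\cdot T^{e-\nu-1}.
$$
Hence no component of $E_j$ dominates $Z$, and each component maps onto a
prime divisor. Let $M_j$ be the largest $\Q$-divisor with
$E_j-f^*M_j\geq0$. This difference is $f$-nef, and over each prime divisor
of $Z$ it omits at least one prime divisor of $Y$. Cut $Z$ and $Y$ by
general hypersurfaces to get a surface fibered over a curve. Zariski's
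lemma then shows that $E_j=f^*M_j$.

Finally, put $M=M_1$ and $D_0=(M_2-M_1)/(a-1)$, and replace $Y$ by a
resolution. Both divisors are nef because their pull-backs are. The
divisor $M$ is big because $\kappa(Z_\eta,M_\eta)=\nu=\dim Z_\eta$.
\end{say}

\section{The theorem for varieties in class $\mathcal C$}\label{sec4}

The same argument proves \cite[Theorem 5.5]{n2}, which is treated by the
canonical bundle formula in \cite[Section 4]{f1}. A compact complex
variety $X$ is in {\em class $\mathcal C$} if there is a bimeromorphic
morphism $\mu:Y\to X$ from a compact K\"ahler manifold. A $\Q$-line bundle
$L$ on $X$ is {\em quasi-nef} if $c_1(\mu^*L)$ lies in the closure of the
K\"ahler cone for some such $\mu$. In that case
$\kappa_{\mathrm{hom}}(L)$ is the largest $e$ with
$c_1(\mu^*L)^e\neq0$, and $L$ is {\em abundant} if
$\kappa(X,L)=\kappa_{\mathrm{hom}}(L)$.

\begin{thm}
Let $(X,B)$ be a klt pair, with $X$ a normal compact complex variety in
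class $\mathcal C$. Let $H$ be a quasi-nef $\Q$-Cartier divisor such that
$H-(K_X+B)$ is quasi-nef and abundant. Suppose that, for some rational
number $a>1$, we have $\kappa(X,aH-(K_X+B))\geq0$ and
$$
\kappa_{\mathrm{hom}}(aH-(K_X+B))=\kappa_{\mathrm{hom}}(H-(K_X+B)).
$$
Then $H$ is semi-ample.
\end{thm}

\begin{proof}
By \cite[Proposition 2.14 and Corollary 2.16]{n2}, the conclusion of
Proposition \ref{fib} holds with $S$ a point, $Y$ a compact K\"ahler
manifold, and $Z$ a smooth projective variety.

Theorem \ref{kollar} remains true for such $Y$ and $Z$. Indeed,
\cite[Theorem 1.3]{f3} gives
$H^i(Z,f_*(\omega_Y\otimes F\otimes\JJ(h)))=0$ for $i>0$, whenever
$(F,h)$ is a singular hermitian line bundle whose curvature is at least a
positive multiple of the pull-back of a Fubini--Study form on $Z$. Take
$F=\OO_Y(f^*L-\lfloor\Theta\rfloor)\otimes\omega_Y^{-1}$. As a $\Q$-line
bundle, $F$ is the sum of the fractional part of $\Theta$, a semi-ample
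$\Q$-line bundle, and $f^*A$. So it has such a metric with
$\JJ(h)=\OO_Y$.

Now follow Section \ref{sec2}, reading $K_Y$ as a line bundle and using
local meromorphic functions in place of rational functions. All higher
models can be obtained by blow-ups, so they are compact K\"ahler. The
direct image sheaves on $Z$ are algebraic by Grauert's theorem and GAGA.
On $Y$ we used only resolution, Bertini's theorem for free linear systems,
and computations in local coordinates. Every ample divisor in the argument
lies on $Z$ or on a blow-up of $Z$. So the proof applies as written.
\end{proof}

\section{Comments on related work}\label{sec5}

\begin{say}
Working on the base $Z$, with a saturation property such as
\ref{basic}~(5), is the strategy of \cite{f1}. There, the canonical bundle
formula is used to obtain a pair on $Z$ to which the Kawamata--Viehweg
vanishing theorem applies. We use the sheaves $\FF_\Theta$ instead. They
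already satisfy a vanishing theorem, and we never need to know their rank.
\end{say}

\begin{say}
The concentration of multiplicity and the Euler characteristic argument
are due to Shokurov \cite{sh}. Cutting down centers inside a fixed variety
is familiar from \cite{as}. The closest model for Lemma \ref{minimal} and
for the end of our proof is Fujino's proof of the non-vanishing theorem
for log canonical pairs \cite{f2}.
\end{say}

\begin{say}
Vanishing theorems on centers, in the spirit of Lemma \ref{key}, are known
from \cite{a1} and \cite{f2}, where they come from mixed Hodge structures.
The identity in Step 2 is an instance of the known formulas for multiplier
ideals of monomial ideals and of sums of ideals (\cite{ho}, \cite{mu}).
Blowing up a hypersurface section of a divisor in order to make it
contractible is a classical construction. We have not seen these two
devices combined to derive vanishing on a center from Theorem
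\ref{kollar}.
\end{say}

\begin{say}
Like \cite{f1}, this paper bypasses the injectivity theorem
\cite[Theorem 4.3]{ka1} and does not reprove it. For that theorem, see
\cite{ka2} and \cite{a3}.
\end{say}

\end{document}
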